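\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{thmintro}{\bf Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\mathrm{d}}

\begin{document}

\title[Focusing Porous Medium Flows]{Focusing Porous Medium Flows in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical hole in a solution of the porous medium equation $u_t=\Delta u^m$ closes like the self-similar solution of Aronson and Graveleau, whose exponent is not given by any known formula. In the plane, Aronson, van den Berg and Hulshof proved that this exponent is monotone in $m$ and that each symmetry of order at least three loses its stability at exactly one value of $m$. We prove both statements in every dimension. The exponent is strictly increasing in $m$. For each degree $\ell\geq 3$ there is a single threshold $m^*_\ell$, below which the perturbations of degree $\ell$ are linearly unstable and above which they are linearly stable. The thresholds decrease strictly with $\ell$ and satisfy $m^*_\ell<1+\frac{1}{\ell-2}$.
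\end{abstract}
\maketitle

\section{Introduction}

Self-similar solutions describe many of the singularities that form in nonlinear diffusion. Sometimes their exponents follow from dimensional analysis or a conservation law. In other cases the exponent is selected by a nonlinear eigenvalue problem, and then even its dependence on the parameters of the equation is hard to determine. A basic example of the second kind is the focusing, or hole-filling, problem for the porous medium equation $u_t=\Delta u^m$ on $\Real^d$ with $m>1$. We refer to the book \cite{Vazquez} by J. L. V\'azquez for the general theory.

The \emph{pressure} $v=\frac{m}{m-1}u^{m-1}$ satisfies
\begin{equation}\label{eqnPME}
v_t=(m-1)v\Delta v+|\nabla v|^2 .
\end{equation}
A hole in the support of $v$ shrinks and disappears in finite time. D. G. Aronson and J. Graveleau \cite{AG} constructed the model for this event.

\begin{thmintro}[Aronson--Graveleau]
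Let $m>1$ and $d\geq 2$. There is exactly one $\alpha=\alpha(m,d)\in(1,2)$ for which equation (\ref{eqnPME}) has a solution for $t<0$ of the form
\begin{equation}\label{eqnAG}
v=\frac{r^2}{\alpha\tau}X(s),\qquad r=|x|,\quad \tau=-t,\quad s=\log\left(r\tau^{-1/\alpha}\right),
\end{equation}
that vanishes precisely for $s\leq 0$ and tends to a positive multiple of $|x|^{2-\alpha}$ as $t\to 0$. The profile $X$ is unique and smooth on $[0,\infty)$. It satisfies $X(0)=0$, $X'(0)=1$, and $X'/X\to-\alpha$ as $s\to\infty$.
\end{thmintro}

S. B. Angenent and Aronson showed in \cite{AA95} that these solutions govern radial focusing. Aronson, O. Gil and V\'azquez \cite{AGV} proved that $\alpha\to1$ as $m\to1$ and $\alpha\to 2$ as $m\to\infty$. Without radial symmetry the picture is richer. In \cite{AA01} Angenent and Aronson found that non-radial self-similar solutions bifurcate from (\ref{eqnAG}) as $m$ decreases to $1$, for all sufficiently large wave numbers.

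These results and the computations in \cite{BAA} raise two questions. Is $\alpha$ monotone in $m$? Does every wave number $\ell\geq3$ change its stability at exactly one value of $m$? For $d=2$ both were answered affirmatively by Aronson, J. B. van den Berg and J. Hulshof \cite{ABH}. To our knowledge they have remained open for $d\geq3$, which includes the physical case $d=3$. We answer both in all dimensions. Throughout, $d\geq2$ is fixed and
\[
k=m-1,\qquad \eps=2-\alpha\in(0,1),\qquad \mu=\frac{\eps}{k}.
\]

\begin{thm}\label{thmexponent}
For every $d\geq2$ the focusing exponent $\alpha(m,d)$ is a continuous and strictly increasing function of $m\in(1,\infty)$.
\end{thm}

For the second question we linearize (\ref{eqnPME}) at the solution (\ref{eqnAG}), and obtain
\begin{equation}\label{eqnlinear}
\phi_t=kv\Delta\phi+2\nabla v\cdot\nabla\phi+k(\Delta v)\phi\qquad\text{in }\{s>0\}.
\end{equation}
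A \emph{mode of degree $\ell$ and growth rate $\lambda\in\mathbb C$} is a non-zero solution
\[
\phi=\tau^{\eps/\alpha-\lambda}\,\psi(s)\,\Theta(x/r),
\]
where $\Theta$ is a spherical harmonic of degree $\ell$, the function $\psi$ is $C^1$ on $[0,\infty)$, and $\psi$, $\psi'$ grow at most like a power of $e^s$. Since $v$ is $\tau^{\eps/\alpha}$ times a function of $s$, the size of $\phi$ relative to $v$ is $\tau^{-\lambda}$. We call the mode \emph{unstable} if $\operatorname{Re}\lambda>0$ and \emph{neutral} if $\operatorname{Re}\lambda=0$. Modes are counted up to the choice of $\Theta$ and a constant factor. Our second result shows that stability is decided by one monotone function of $m$.

\begin{thm}\label{thmmodes}
For every $d\geq 2$ there is a continuous function $\Lambda=\Lambda(m)$ on $(1,\infty)$ with the following properties.
\begin{enumerate}
\item Let $\ell\geq1$ and $L=\ell(\ell+d-2)$. If $L>\Lambda$, every mode of degree $\ell$ has $\operatorname{Re}\lambda<0$. If $L\leq\Lambda$, exactly one mode of degree $\ell$ has $\operatorname{Re}\lambda\geq0$. Its growth rate is positive when $L<\Lambda$ and zero when $L=\Lambda$.
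\item $2d+2\mu<\Lambda<(\mu+2)(\mu+d)$.
\item Both $\mu$ and $\Lambda-2\mu$ are strictly decreasing in $m$.
\end{enumerate}
\end{thm}

This gives the complete linear stability diagram.

\begin{cor}\label{corthresholds}
Let $d\geq2$. There are numbers $m_3^*>m_4^*>\cdots>1$, with $m_\ell^*<1+\frac1{\ell-2}$, such that for each $\ell\geq3$ the Aronson--Graveleau solution has
\begin{enumerate}
\item one unstable mode and no neutral mode of degree $\ell$ if $m<m^*_\ell$;
\item one neutral mode and no unstable mode of degree $\ell$ if $m=m_\ell^*$;
\item neither an unstable nor a neutral mode of degree $\ell$ if $m>m_\ell^*$.
\end{enumerate}
In degree two there is an unstable mode for every $m>1$.
\end{cor}

Let us describe the arguments. The profile is a connecting orbit of a planar system, and as in \cite{AG} and \cite{ABH} we compare such orbits for different parameters. We write the system as an Abel equation of the second kind in two ways. The first equation shows that $\mu$ decreases with $m$, and the second then shows that $\eps$ does. For Theorem \ref{thmmodes} we must also order the orbits themselves. This is more delicate, because the two parameters $k$ and $\mu$ push the orbit in opposite directions. We prove that the orbit crosses a certain pencil of straight lines monotonically, and this forces the balance between the two effects to change sign only once. Finally, a substitution turns the equation for a neutral mode into a Riccati equation in which the unknown profile appears only as a change of time. The ordering of the orbits then gives the monotonicity of $\Lambda$.

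\begin{rem}
For $d=2$, the monotonicity of $\alpha$, the existence and ordering of the thresholds, and the instability in degree two are results of \cite{ABH}. Our proofs cover this case as well. Apart from standard facts about ordinary differential equations, they use only the theorem of Aronson and Graveleau stated above.
\end{rem}

\begin{rem}
Theorem \ref{thmmodes} and Corollary \ref{corthresholds} concern the linearized equation. They locate all values of $m$ at which a non-radial neutral mode exists. The passage from neutral modes to non-radial solutions of (\ref{eqnPME}) is the subject of \cite{AA01}, and we do not carry it out here.
\end{rem}

\begin{rem}
The thresholds are crossed at a non-zero rate. Indeed, for $m<m'$ our two theorems give
\[
\Lambda(m)-\Lambda(m')>2\eps(m')\left(\frac1{m-1}-\frac1{m'-1}\right).
\]
\end{rem}

The rest of the paper has three sections. Section 2 derives the two Abel equations and the basic properties of their solutions. Section 3 compares these solutions for different values of $m$ and proves Theorem \ref{thmexponent}. Section 4 treats the linearized equation and proves Theorem \ref{thmmodes} and its corollary.

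\medskip

\section{Preliminaries}

Our goal in this section is to describe the profile $X$ by first order equations. The outcome is recorded in Proposition \ref{propAbel}. A prime always denotes the derivative in $s$.

Let $Y=X'+2X$. For the solution (\ref{eqnAG}) we have
\[
v_r=\frac{rY}{\alpha\tau},\qquad \Delta v=\frac{Y'+dY}{\alpha\tau},\qquad v_t=\frac{r^2(Y-\eps X)}{\alpha^2\tau^2},
\]
so equation (\ref{eqnPME}) becomes the planar system
\begin{equation}\label{eqnXY}
X'=Y-2X,\qquad kX(Y'+dY)=Y-\eps X-Y^2 .
\end{equation}
The orbit starts at $(X,Y)=(0,1)$. As $s\to\infty$ it tends to the origin with $Y/X\to\eps$. Differentiating the second equation at $s=0$ gives
\begin{equation}\label{eqnslope}
Y'(0)=-\frac{kd+\eps}{1+k}=-\frac{k(\mu+d)}{1+k}.
\end{equation}

\begin{lem}\label{lemY}
We have $Y>0$ and $Y'<0$ on $[0,\infty)$.
\end{lem}

\begin{proof}
At a zero of $Y$ we would have $Y'=-\mu<0$, and $Y$ would remain negative afterwards. This is impossible since $Y/X\to\eps$. Hence $Y>0$.

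Suppose that $Y'$ has a first zero $s_1$, and let $(X_1,Y_1)$ be the corresponding point. We have
\begin{equation}\label{eqnYprime}
kXY'=Y(1-Y)-X(\eps+kdY),
\end{equation}
so $kXY''=-(\eps+kdY)X'$ at $s_1$. The point $(X_1,Y_1)$ is not an equilibrium and $Y''(s_1)\geq 0$. Therefore $X'(s_1)<0$ and $Y''(s_1)>0$. The arc $0\leq s\leq s_1$ is a graph $X=\xi(Y)$, and just after $s_1$ the orbit enters the region $\{Y_1<Y<1,\ 0<X<\xi(Y)\}$. It can neither meet itself nor reach $X=0$. By (\ref{eqnYprime}) we have $Y'>0$ on the lower side $\{Y=Y_1,\ 0<X<X_1\}$. So the orbit stays in the region, which contradicts $Y\to0$.
\end{proof}

Next we introduce the variables
\[
\sigma=\frac{\eps X}{Y},\qquad q=\sigma\,\frac{Y'+dY}{Y}.
\]
Then $\sigma(0)=q(0)=0$ and $\sigma\to1$ as $s\to\infty$. Lemma \ref{lemY} gives $q<d\sigma$ for $s>0$. The definition of $\sigma$ and the second equation in (\ref{eqnXY}) read
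\begin{equation}\label{eqnrelations}
kX=\frac{\sigma Y}{\mu},\qquad (\mu+q)Y=\mu(1-\sigma).
\end{equation}
Differentiating $\sigma$ and the second identity in (\ref{eqnrelations}), we find
\begin{equation}\label{eqnsigmaq}
\sigma'=z:=\eps+(d-2)\sigma-q,\qquad kXq'=P(\sigma,q):=(1-\sigma)(d\sigma-q)-\sigma z .
\end{equation}
For fixed $q$ the polynomial $P$ is concave in $\sigma$, since its leading coefficient is $2-2d$.

\begin{lem}\label{lemsigmaq}
We have $\sigma<1$, $\sigma'>0$ and $q'\geq0$ on $[0,\infty)$, and $q\to\eps+d-2$ as $s\to\infty$.
\end{lem}

\begin{proof}
Wherever $\sigma\geq1$ we have $q\leq-\mu$ by (\ref{eqnrelations}), and so $\sigma'>0$. Since $\sigma\to1$, this shows that $\sigma<1$ everywhere. We have $z(0)=\eps$, and at any zero of $z$
\[
kXz'=-P=-(1-\sigma)(d\sigma-q)<0.
\]
After such a zero $\sigma$ would decrease forever and could not tend to $1$. Hence $z>0$.

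By (\ref{eqnslope}), $q/\sigma\to\frac{d-\eps}{1+k}>0$ as $s\to0$. If $q'$ is negative somewhere, it is therefore negative at a point $s_2$ where $q_0=q(s_2)>0$. There is then $s_1<s_2$ with $q(s_1)=q_0$ and $q'(s_1)\geq0$. Thus $P(\sigma(s_1),q_0)\geq0>P(\sigma(s_2),q_0)$, and by concavity $P(\sigma,q_0)<0$ for all $\sigma\geq\sigma(s_2)$. It follows that $q\leq q_0$, and hence $z\geq z(s_2)>0$, for all $s\geq s_2$. This contradicts $\sigma<1$. So $q'\geq0$.

Since $z>0$, the function $q$ is bounded and has a limit. Then $z$ has a limit too, and this limit is zero because $\sigma$ is bounded.
\end{proof}

In particular $Y'/Y=q/\sigma-d\to-\alpha$ as $s\to\infty$. By the two lemmas, either $\sigma$ or $Y$ can serve as the independent variable. For the second choice we put
\[
N=-Y',\qquad M=\mu+dY,\qquad w=\frac NM .
\]
From (\ref{eqnrelations}) we obtain, for $s>0$,
\begin{equation}\label{eqnMN}
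M-N=(1-w)M=\frac{\mu(1-Y)}{\sigma}=\frac{Y(1-Y)}{kX}.
\end{equation}

\begin{prop}\label{propAbel}
The profile $X$ determines solutions of the following two equations.
\begin{enumerate}
\item As a function of $Y\in(0,1)$, $w$ takes values in $(0,1)$ and satisfies
\begin{equation}\label{eqnAbelw}
w\frac{\df w}{\df Y}=(1-w)\left[\frac{dw+2}{\mu+dY}-\frac{(1-2Y)w}{Y(1-Y)}-\frac{k(1-w)}{1-Y}\right].
\end{equation}
It is continuous at $Y=1$, and
\begin{equation}\label{eqnendsw}
\lim_{Y\to0}\frac wY=\frac\alpha\mu=\frac2\mu-k,\qquad w(1)=\frac k{1+k}.
\end{equation}
\item As a function of $\sigma\in(0,1)$, $q$ satisfies
\begin{equation}\label{eqnAbelq}
\frac{\df q}{\df\sigma}=(\mu+q)E_\eps(\sigma,q),\qquad E_\eps(\sigma,q)=\frac{d\sigma-q}{\sigma\left(\eps+(d-2)\sigma-q\right)}-\frac1{1-\sigma}.
\end{equation}
On its graph $0\leq q<d\sigma$, $z>0$ and $E_\eps\geq0$. Moreover
\begin{equation}\label{eqnendsq}
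\lim_{\sigma\to0}\frac q\sigma=\frac{d-\eps}{1+k},\qquad\lim_{\sigma\to1}q=\eps+d-2 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We have $0<w<1$ by Lemma \ref{lemY} and (\ref{eqnMN}). Take the logarithmic derivative in $Y$ of $(1-w)M=Y(1-Y)/(kX)$. Since $X'/X=Y/X-2$ and $Y/X=k(1-w)M/(1-Y)$, the result is
\[
\frac dM-\frac1{1-w}\frac{\df w}{\df Y}=\frac{1-2Y}{Y(1-Y)}+\frac{k(1-w)}{(1-Y)w}-\frac2{Mw},
\]
which is (\ref{eqnAbelw}). The values (\ref{eqnendsw}) come from $N/Y\to\alpha$ and (\ref{eqnslope}). Part (2) follows from (\ref{eqnsigmaq}) and Lemma \ref{lemsigmaq}, because $kX=\sigma(1-\sigma)/(\mu+q)$ by (\ref{eqnrelations}).
\end{proof}

\begin{rem}
In (\ref{eqnAbelw}) and below, $dw$, $dY$ and $d\sigma$ are products with the dimension $d$. Derivatives are written with an upright $\df$.
\end{rem}

\medskip

\section{The Focusing Exponent}

This section contains the proof of Theorem \ref{thmexponent}. We compare the exponents first, in Proposition \ref{propeps}, and the orbits next, in Proposition \ref{proporder}. Continuity is deduced at the end.

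We fix two values
\[
m_1>m_2>1,
\]
and a subscript $1$ or $2$ on $k$, $\eps$, $\mu$, $w$, and so on, refers to these values.

\subsection{Comparison of the exponents}

\begin{lem}\label{lemmu}
We have $\mu_1<\mu_2$.
\end{lem}

\begin{proof}
Suppose $\mu_1\geq\mu_2$. Since $k_1>k_2$, we have $w_1<w_2$ near $Y=0$ by (\ref{eqnendsw}). The bracket in (\ref{eqnAbelw}) is strictly decreasing in $\mu$ and in $k$. So $w_1-w_2$ has negative derivative at each of its zeros, and $w_1<w_2$ on all of $(0,1)$. But $w_1(1)>w_2(1)$ by (\ref{eqnendsw}).
\end{proof}

\begin{prop}\label{propeps}
We have $\eps_1<\eps_2$.
\end{prop}

\begin{proof}
Suppose $\eps_1\geq\eps_2$. By (\ref{eqnendsq}) we have $q_2>q_1$ near $\sigma=0$. On the graph of $q_2$ the denominator of $E_{\eps_1}$ is positive and $E_{\eps_1}\leq E_{\eps_2}$. Also $E_{\eps_2}\geq0$ there. With Lemma \ref{lemmu} we get
\[
\frac{\df q_2}{\df\sigma}=(\mu_2+q_2)E_{\eps_2}(\sigma,q_2)\geq(\mu_1+q_2)E_{\eps_1}(\sigma,q_2).
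\]
So $q_2$ is a supersolution of the equation for $q_1$, and $q_2>q_1$ on $(0,1)$. Letting $\sigma\to1$ gives $\eps_2\geq\eps_1$. Hence $\eps_1=\eps_2=\eps$, and $q_1$, $q_2$ have the same limit $q_\infty$.

Consider the ratio $\rho=(\mu_2+q_2)/(\mu_1+q_1)$. We have
\[
\frac{\df\log\rho}{\df\sigma}=E_\eps(\sigma,q_2)-E_\eps(\sigma,q_1),\qquad\frac{\partial E_\eps}{\partial q}=\frac{2\sigma-\eps}{\sigma z^2},
\]
so $\rho$ is increasing on $(\eps/2,1)$. On the other hand, $q_1<q_2$ and $q_1\leq q_\infty$ give
\[
\rho>\frac{\mu_2+q_1}{\mu_1+q_1}\geq\frac{\mu_2+q_\infty}{\mu_1+q_\infty}=\lim_{\sigma\to1}\rho .
\]
This is a contradiction.
\end{proof}

\subsection{Comparison of the orbits}

When $m$ decreases, $k$ decreases and $\mu$ increases, and these changes act on (\ref{eqnAbelw}) with opposite signs. To weigh one against the other we study the quantity
\[
c=\frac{dw+2}{\mu+dY}.
\]
Its level sets in the $(Y,w)$-plane are the straight lines through $(-\mu/d,-2/d)$.

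\begin{lem}\label{lemlines}
For every $m>1$, $c$ is a non-increasing function of $Y\in(0,1)$.
\end{lem}

\begin{proof}
By (\ref{eqnendsw}), $c\to2/\mu$ as $Y\to0$, and $c<2/\mu$ for small $Y>0$. If the lemma fails, there is thus a point $Y_2\in(0,1)$ where $\df c/\df Y>0$ and $c_0=c(Y_2)<2/\mu$. The level set $c=c_0$ is the line
\[
w=p(Y)=c_0Y-\delta,\qquad\delta=\frac{2-c_0\mu}d>0 .
\]
We have $\df c/\df Y=\frac dM(\df w/\df Y-c)$. At a point where the orbit meets the line, (\ref{eqnAbelw}) and $c_0=(p+\delta)/Y$ give
\begin{align*}
Y(1-Y)\,p\left(\frac{\df w}{\df Y}-c_0\right)&=\delta(1-2p)(1-Y)+p(Y-p)-kY(1-p)^2\\
&=Y(1-p)^2\left(\Psi(Y)-k\right),
\end{align*}
where
\[
\Psi(Y)=\frac{\delta}{(1+\delta)Y}+\frac{1+\delta-c_0}{1+\delta}\,h(p(Y)),\qquad h(p)=\frac{(1+2\delta)p-\delta}{(1-p)^2}.
\]
Therefore $\df c/\df Y$ has the sign of $\Psi-k$ at such points. In particular $\Psi(Y_2)>k$.

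Since $c\to2/\mu>c_0$ as $Y\to0$, there is $Y_1<Y_2$ where $c=c_0$ and $\df c/\df Y\leq0$. Thus $\Psi(Y_1)\leq k$. We claim that there is also $Y_3\in(Y_2,1]$ with $p(Y_3)<1$ and $\Psi(Y_3)\leq k$. If $c$ returns to the value $c_0$ in $(Y_2,1)$, we take the first such point. Otherwise $p(1)\leq w(1)=k/(1+k)$. Then $\Psi(1)=p(1)/(1-p(1))\leq k$, and we take $Y_3=1$.

On $[Y_1,Y_3]$ we have $0<p<1$. For such $p$ the derivative
\[
\frac{\df h}{\df p}=\frac{1+(1+2\delta)p}{(1-p)^3}
\]
is positive and increasing. So $\Psi$ is convex on $[Y_1,Y_3]$ if $c_0\leq1+\delta$, and it is decreasing if $c_0>1+\delta$. Neither is compatible with $\Psi(Y_1)\leq k<\Psi(Y_2)$ and $\Psi(Y_3)\leq k$.
\end{proof}

\begin{prop}\label{proporder}
We have $w_2\leq w_1$ on $(0,1]$.
\end{prop}

\begin{proof}
By Lemma \ref{lemmu} and Proposition \ref{propeps}, $\alpha_2/\mu_2<\alpha_1/\mu_1$. So (\ref{eqnendsw}) shows that $w_2<w_1$ near both ends of $(0,1)$. At a point where $w_1=w_2=w$, equation (\ref{eqnAbelw}) gives
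\[
\frac{\df(w_2-w_1)}{\df Y}=\frac{(1-w)^2}{w(1-Y)}\left[(k_1-k_2)-(\mu_2-\mu_1)F(Y)\right],
\]
where, by (\ref{eqnMN}),
\[
F=\frac{(1-Y)(dw_2+2)}{(1-w_2)M_1M_2}=\frac{\sigma_2}{\mu_2}\cdot c_2\cdot\frac{M_2}{M_1}.
\]
As functions of $Y$, the three factors on the right are positive and non-increasing, and the first is strictly decreasing. This follows from Lemmas \ref{lemY} and \ref{lemsigmaq}, Lemma \ref{lemlines}, and Lemma \ref{lemmu}, respectively. Hence the expression in square brackets is strictly increasing in $Y$. If $w_2>w_1$ on some maximal interval, this expression would be non-negative at the left endpoint and non-positive at the right endpoint. That is impossible.
\end{proof}

\begin{lem}\label{lemcontinuity}
The number $\eps$ depends continuously on $m$. So do the functions $X$, $Y$, $N$ and $\sigma$, uniformly on bounded intervals of $s\geq0$.
\end{lem}

\begin{proof}
Let $m_\nu\to m$ monotonically. By Lemma \ref{lemmu} and Proposition \ref{proporder}, we have monotone limits $\mu_\nu\to\mu_*$ and $w_\nu\to w_*$, and $w_*$ lies between $w_\nu$ and $w$ for every $\nu$. Thus $w_*$ solves (\ref{eqnAbelw}) with parameters $k$ and $\mu_*$, and $w_*\to k/(1+k)$ as $Y\to1$.

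Suppose that $m_\nu$ increases, so that $\mu_*\geq\mu$ and $w_*\leq w$. Write (\ref{eqnAbelw}) as
\[
-\frac{\df}{\df Y}\log(1-w)=G(Y,w,\mu):=\frac dM+\frac2{Mw}-\frac{1-2Y}{Y(1-Y)}-\frac{k(1-w)}{(1-Y)w}.
\]
The function $G$ is strictly decreasing in $\mu$. For $Y$ near $1$ it is increasing in $w$, because $w^2\,\partial G/\partial w=k/(1-Y)-2/M$. Hence
\[
D=\log\frac{1-w_*}{1-w}\geq0
\]
is non-decreasing near $Y=1$, and strictly increasing if $\mu_*>\mu$. Since $D\to0$ as $Y\to1$, we conclude that $\mu_*=\mu$ and $w_*=w$. If $m_\nu$ decreases, the same argument applies with the inequalities reversed.

So $\mu$ and $\eps=k\mu$ are continuous in $m$. By Dini's theorem $w_\nu\to w$ uniformly on compact subsets of $(0,1]$. The remaining assertions follow from $Y'=-Mw$, $Y(0)=1$, and (\ref{eqnMN}).
\end{proof}

Since $\alpha=2-\eps$, Proposition \ref{propeps} and Lemma \ref{lemcontinuity} prove Theorem \ref{thmexponent}.

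\medskip

\section{Non-radial Modes}

We now turn to Theorem \ref{thmmodes}. We construct $\Lambda$ by a shooting argument and prove parts (1) and (2). Then we use the ordering of the orbits to prove part (3).

Let $L=\ell(\ell+d-2)$. Substituting a mode into (\ref{eqnlinear}) gives
\[
kX\left(\psi''+(d-2)\psi'-L\psi\right)+(2Y-1)\psi'+k(M-N)\psi=\alpha\lambda\psi .
\]
Differentiating $kX(M-N)=Y(1-Y)$ shows that for $\psi=Y$ and $L=2d$ the left hand side equals $2\mu kX$. We therefore set $\psi=Yg$ and $\Gamma=L-2d$. The equation becomes
\begin{equation}\label{eqng}
g''+\beta g'+\left(\frac{2\mu}Y-\Gamma\right)g=\frac{\alpha\lambda}{kX}\,g,
\end{equation}
where, by (\ref{eqnMN}) and (\ref{eqnrelations}),
\begin{equation}\label{eqnbeta}
\beta=d-2-\frac{2N}Y+\frac{2Y-1}{kX}=\frac{M-N}{Y(1-Y)}-\frac{2\mu}Y-(d+2)=\frac{1-2\sigma}{kX}-(d+2).
\end{equation}
From now on $\Gamma$ is an arbitrary real parameter. We call a solution of (\ref{eqng}) \emph{admissible} if it is $C^1$ on $[0,\infty)$ and $g$, $g'$ grow at most exponentially. Since $Y'/Y$ is bounded, modes correspond exactly to non-zero admissible solutions.

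Let $a=\exp\int_1^s\beta$. Near $s=0$ we have $\beta=1/(ks)+O(1)$, so $a$ is comparable to $s^{1/k}$. As $s\to\infty$ we have $\sigma\to1$ and $X'/X\to-\alpha$, so $a$ decays faster than any exponential. Two solutions $g$ and $\hat g$ of (\ref{eqng}), with parameters $(\Gamma,\lambda)$ and $(\hat\Gamma,\hat\lambda)$, satisfy Green's formula
\begin{equation}\label{eqnGreen}
\left(a(g'\hat g-g\hat g')\right)'=a\,g\hat g\left(\Gamma-\hat\Gamma+\frac{\alpha(\lambda-\hat\lambda)}{kX}\right).
\end{equation}
If both are admissible, the right hand side has integral zero over $(0,\infty)$. Taking $\hat g=\bar g$ shows that all growth rates are real.

For real $\lambda$, put $V=2\sigma-\Gamma kX-\alpha\lambda$. This function is bounded, since $kX\leq Y/\mu$. A solution is $C^1$ up to $s=0$ exactly when
\begin{equation}\label{eqnVolterra}
g'(s)=-\int_0^s\frac{a(t)}{a(s)}\,\frac{V(t)g(t)}{kX(t)}\,\df t .
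\end{equation}
The integral of the kernel $a(t)/(a(s)X(t))$ over $(0,s)$ stays bounded as $s\to 0$. So this Volterra equation has a unique solution with $g(0)=1$, which we call the \emph{regular solution}. By Lemma \ref{lemcontinuity} and dominated convergence, it depends continuously on $(m,\Gamma,\lambda)$ in $C^1$ on bounded intervals. Where $g>0$ we write $R=g'/g$.

\subsection{The critical wave number}

\begin{lem}\label{lemtypes}
The regular solution is of exactly one of the following types:
\begin{enumerate}
\item[(A)] $g$ has a zero;
\item[(B)] $g>0$ and $R$ is unbounded above;
\item[(C)] $g>0$ and $R$ is bounded.
\end{enumerate}
The sets of parameters $(m,\Gamma,\lambda)$ of type (A) and of type (B) are open. A solution of type (C) is admissible.
\end{lem}

\begin{proof}
Zeros of $g$ are simple, so type (A) is open. The last assertion is clear. Let the parameters range in a compact set, choose $V_0$ with $|V|\leq V_0$, and put $R_0=2V_0+2$. Since $\sigma$ increases to $1$ and $Y$ decreases to $0$, Lemma \ref{lemcontinuity} provides an $s_0$, independent of the parameters, such that $kX\beta\leq-\frac12$ and $kXR_0^2\leq\frac12$ for $s\geq s_0$. We have
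\[
kXR'=-kX\beta R-kXR^2-V .
\]
Let $s\geq s_0$. Where $R\leq-R_0$ we get $R'\leq-R^2$, which forces a zero of $g$. Where $R=R_0$ we get $R'>0$. Hence, if $g>0$ on $[0,s_1]$ and $R(s_1)>R_0$ for some $s_1\geq s_0$, then $g>0$ and $R>R_0$ from $s_1$ on. In this case $R$ is unbounded, for otherwise $kXR'\geq\frac12$ for large $s$, while $X\to0$. So this open condition characterizes type (B). In the remaining case $g>0$ and $|R|\leq R_0$ on $[s_0,\infty)$.
\end{proof}

Now let $\lambda=0$. Then
\begin{equation}\label{eqnRiccati}
R'+R^2+\beta R+\frac{2\mu}Y=\Gamma .
\end{equation}
The main step is the substitution
\[
R=\frac{1-Y}Y\,T .
\]
We have $R'=\frac{1-Y}YT'+\frac{N}{Y^2}T$. By the middle expression in (\ref{eqnbeta}), the term containing $N$ cancels against the one in $\beta R$. So (\ref{eqnRiccati}) is equivalent to
\begin{equation}\label{eqnT}
Y(1-Y)\,T'=\Phi(Y,T):=\left(\Gamma-(d+2)T-T^2\right)Y^2-(\mu-T)\,S,
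\end{equation}
where $S=2Y+(2Y-1)T$. The polynomial $\Phi$ involves only $d$, $\mu$ and $\Gamma$.

\begin{prop}\label{propGamma}
For each $m>1$ there is a unique $\Gamma_*$ for which the regular solution $g_*$ with $\lambda=0$ is of type (C). The solution with $\lambda=0$ is of type (A) for $\Gamma<\Gamma_*$ and of type (B) for $\Gamma>\Gamma_*$. The number $\Gamma_*$ is continuous in $m$, and
\[
2\mu<\Gamma_*<\mu(\mu+d+2).
\]
\end{prop}

\begin{proof}
Let $\Gamma=2\mu$. If $g$ were positive, then $(ag')'=a(\Gamma-2\mu/Y)g<0$ for $s>0$. As $ag'$ vanishes at $s=0$ and $a\to0$ at infinity, we would get $g'\to-\infty$. So $g$ is of type (A).

Let $\Gamma=\mu(\mu+d+2)$. Then $T\equiv\mu$ solves (\ref{eqnT}). So the regular solution is
\begin{equation}\label{eqnexplicit}
g=\exp\int_0^s\frac{\mu(1-Y)}Y,
\end{equation}
and it is of type (B).

By Lemma \ref{lemtypes} and connectedness, some value $\Gamma_*$ strictly between these two is of type (C). It is unique by (\ref{eqnGreen}). The same formula shows that, as long as two regular solutions with $\lambda=0$ are positive, the one with the larger $\Gamma$ has the larger $R$. Hence $\Gamma<\Gamma_*$ is not of type (B), and $\Gamma>\Gamma_*$ is not of type (A).

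Finally, let $\Gamma_-<\Gamma_*(m)<\Gamma_+$. The types of $\Gamma_-$ and $\Gamma_+$ persist for $m'$ near $m$, so $\Gamma_-<\Gamma_*(m')<\Gamma_+$. This proves continuity.
\end{proof}

We define
\[
\Lambda=2d+\Gamma_* .
\]
Part (2) of Theorem \ref{thmmodes} is contained in Proposition \ref{propGamma}.

\begin{proof}[Proof of Theorem \ref{thmmodes} (1)]
Equation (\ref{eqnPME}) is invariant under $v\mapsto b^{-2}v(bx,t)$, so $rv_r-2v$ solves (\ref{eqnlinear}). It corresponds to the admissible solution
\[
g_0=e^{2s}\left(1-\frac{2\sigma}\eps\right),\qquad L=0,\quad\lambda=0,
\]
which has exactly one zero.

Let $g$ be a non-zero real admissible solution with $L>0$ and $\lambda\geq0$. We claim that $g$ has no zero. Let $J\subset(0,\infty)$ be a maximal interval on which $g\neq0$, and suppose that $g_0$ does not change sign in $J$. After changing signs we may assume that $g>0$ and $g_0\geq0$ on $J$. Integrate (\ref{eqnGreen}) over $J$ with $\hat g=g_0$. The right hand side has positive integral, whereas the boundary terms on the left give a non-positive number. So $g_0$ changes sign in every such $J$. There can thus be only one such interval, and the claim follows.

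We may now take $g>0$. Formula (\ref{eqnGreen}) with $\hat g=g_*$ yields
\[
\alpha\lambda\int_0^\infty\frac{a\,gg_*}{kX}=(\Lambda-L)\int_0^\infty a\,gg_* .
\]
Hence $L\leq\Lambda$, and $\lambda=0$ exactly when $L=\Lambda$. By (\ref{eqnGreen}) again, two positive admissible solutions with the same $L$ have the same $\lambda$, and so they are proportional.

It remains to prove existence. For $L=\Lambda$ we take $g_*$. Let $L<\Lambda$. For $\lambda=0$ the regular solution is of type (A). For large $\lambda$ we have $V<0$, so $g$ is increasing by (\ref{eqnVolterra}) and is not of type (A). By Lemma \ref{lemtypes} it is of type (C) for some $\lambda>0$.
\end{proof}

\subsection{The dependence on $m$}

In the next lemma $\Gamma=\Gamma_*$, and $R$ and $T$ are the functions associated with $g_*$.

\begin{lem}\label{lemT}
We have $0<T<\mu$ and $\Phi(Y,T)\leq0$ for all $s>0$. Moreover,
\begin{equation}\label{eqnkappa}
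\Gamma_*-(d+2)T-T^2>2(\mu-T).
\end{equation}
\end{lem}

\begin{proof}
The function $ag_*'$ vanishes at $0$ and at $\infty$. Its derivative $a(\Gamma_*-2\mu/Y)g_*$ changes sign once, from positive to negative. So $g_*'>0$ and $T>0$. Comparing with (\ref{eqnexplicit}) by means of (\ref{eqnGreen}) gives $T<\mu$. Since $R$ is bounded, $T\to0$ as $s\to\infty$. By (\ref{eqnVolterra}), $R/s\to k(\Gamma_*-2\mu)/(1+k)$ as $s\to0$. Together with (\ref{eqnslope}) this gives
\[
T\to T_0=\frac{\Gamma_*-2\mu}{\mu+d}\qquad\text{as }s\to0 .
\]
Observe that for any number $\theta$
\[
\Phi(0,\theta)=\theta(\mu-\theta),\qquad\Phi(1,\theta)=(\mu+d)(T_0-\theta).
\]

Suppose that $T'(s_2)>0$, and put $\theta=T(s_2)\in(0,\mu)$ and $Y_2=Y(s_2)$. The function $T$ returns to the value $\theta$ at a later time with $T'\leq0$. So by (\ref{eqnT}) there is $Y_3\in(0,Y_2)$ with
\[
\Phi(0,\theta)>0,\qquad\Phi(Y_3,\theta)\leq0,\qquad\Phi(Y_2,\theta)>0 .
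\]
Since $\Phi(\cdot,\theta)$ is a polynomial of degree at most two, it must be convex, and hence positive on $[Y_2,1]$. Positivity at $Y=1$ means that $\theta<T_0$. But then $T$ takes the value $\theta$ at some time $s_1\in(0,s_2)$ with $T'(s_1)\leq0$. This gives $\Phi(Y(s_1),\theta)\leq0$ with $Y(s_1)>Y_2$, a contradiction.

Thus $T'\leq0$, which means $\Phi\leq0$, and $T\leq T_0$. It follows that $\Gamma_*\geq2\mu+(\mu+d)T$. So the left hand side of (\ref{eqnkappa}) is at least $(2+T)(\mu-T)$.
\end{proof}

\begin{prop}\label{propmonotone}
If $m_1>m_2$, then $\Lambda(m_2)-\Lambda(m_1)>2(\mu_2-\mu_1)$.
\end{prop}

\begin{proof}
Write $\Gamma_i=\Gamma_*(m_i)$. We regard $N_1$ and $N_2$ as functions of $Y\in(0,1)$. We do the same with the function $T$ of Lemma \ref{lemT} for $m_1$, and with the corresponding values $S$ and $\Phi_1=\Phi(Y,T)$. Equation (\ref{eqnT}) says that
\[
-N_1Y(1-Y)\frac{\df T}{\df Y}=\Phi_1\leq0 .
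\]
We transplant $T$ to the orbit with parameter $m_2$. Let $Y(s)$ denote the function belonging to $m_2$, and put
\[
\tilde R=\frac{1-Y}{Y}\,T(Y),\qquad\tilde g=\exp\int_0^s\tilde R .
\]
The function $\tilde R$ is bounded, since it takes the same values as the function $R$ for $m_1$. Define $\tilde\Gamma(s)$ by
\[
\tilde g''+\beta_2\tilde g'+\frac{2\mu_2}Y\tilde g=\tilde\Gamma\tilde g .
\]
The computation that led to (\ref{eqnT}) does not require $\Gamma$ to be constant. Along the second orbit $Y(1-Y)T'=(N_2/N_1)\Phi_1$, and $\Phi$ is affine in $\Gamma$ and $\mu$. Therefore
\begin{equation}\label{eqntilde}
(\tilde\Gamma-\Gamma_1)Y^2=(\mu_2-\mu_1)S+\left(\frac{N_2}{N_1}-1\right)\Phi_1 .
\end{equation}
By Proposition \ref{proporder} and $0<T<\mu_1$,
\[
\frac{N_2}{N_1}-1\leq\frac{M_2}{M_1}-1=\frac{\mu_2-\mu_1}{M_1}\leq\frac{\mu_2-\mu_1}{\mu_1-T}.
\]
We insert this in (\ref{eqntilde}) and use $\Phi_1\leq0$ and (\ref{eqnkappa}):
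\begin{align*}
(\tilde\Gamma-\Gamma_1)Y^2&\geq(\mu_2-\mu_1)\,\frac{(\mu_1-T)S+\Phi_1}{\mu_1-T}\\
&=(\mu_2-\mu_1)\,\frac{\Gamma_1-(d+2)T-T^2}{\mu_1-T}\,Y^2>2(\mu_2-\mu_1)Y^2 .
\end{align*}
So $\tilde\Gamma>\Gamma_1+2(\mu_2-\mu_1)$ for all $s>0$.

Let $g_2$ be the solution $g_*$ for $m_2$, and let $R_2=g_2'/g_2$. Then
\[
\left(a_2\,\tilde gg_2\,(\tilde R-R_2)\right)'=a_2\,\tilde gg_2\,(\tilde\Gamma-\Gamma_2).
\]
The expression being differentiated tends to zero at both ends of $(0,\infty)$. Hence $\tilde\Gamma=\Gamma_2$ at some point, and $\Gamma_2>\Gamma_1+2(\mu_2-\mu_1)$.
\end{proof}

Lemma \ref{lemmu} and Proposition \ref{propmonotone} give part (3), and the proof of Theorem \ref{thmmodes} is complete.

\begin{proof}[Proof of Corollary \ref{corthresholds}]
By Theorem \ref{thmmodes}, $\Lambda$ is continuous and strictly decreasing. As $m\to\infty$ we have $\mu<1/(m-1)\to0$. As $m\to1$ we have $\mu\to\infty$, because $\eps$ is decreasing in $m$ and so stays away from zero. By part (2) of the theorem, $\Lambda$ is therefore a decreasing bijection from $(1,\infty)$ onto $(2d,\infty)$.

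For $\ell=2$ we have $\ell(\ell+d-2)=2d<\Lambda$, so there is always an unstable mode. For $\ell\geq3$ there is a unique $m_\ell^*$ with $\Lambda(m_\ell^*)=\ell(\ell+d-2)$, and these numbers decrease strictly with $\ell$. Statements (1)--(3) of the corollary follow from part (1) of the theorem. Finally, at $m=m_\ell^*$ we have $\ell(\ell+d-2)<(\mu+2)(\mu+d)$. This gives $\mu>\ell-2$, and so
\[
m_\ell^*-1=\frac\eps\mu<\frac1{\ell-2}. \qedhere
\]
\end{proof}

\medskip

\end{document}
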